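\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim*}{Claim}
\newtheorem*{definition*}{Definition}
\newtheorem*{observation*}{Observation}

\newcommand{\tw}{\operatorname{tw}}

\title{Constrained Ramsey Numbers of Hypertrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  For $k$-uniform hypergraphs $S$ and $T$, let $f(S,T)$ be the least $n$ for which no
  coloring of the $k$-subsets of an $n$-set, however many colors it uses, avoids both a
  monochromatic $S$ and a rainbow $T$. When $k=2$ and $S,T$ are trees with $s$ and $t$
  edges, Jamison, Jiang, and Ling proved that $f(S,T)=O(st^2)$ and conjectured the bound
  $O(st)$. We show that for every $k\ge 3$ the answer is of a completely different order.
  The maximum of $f(S,T)$ over tight trees is linear in $s$, but it is a tower of height
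  exactly $k-1$ in a power of $t$, even if both trees have bounded degree. In contrast, we
  prove that the bound $O(st)$ does hold for every $k\ge3$ when $T$ is a linear hypertree.
  We also show that for $k=3$ the growth is polynomial when $T$ is a tight path, although it
  is exponential when $T$ consists of three tight paths with a common end.
\end{abstract}

\section{Introduction}

Ramsey's theorem says nothing about edge colorings with an unlimited number of colors. Its
place is taken by the canonical Ramsey theorem of Erd\H{o}s and Rado \cite{ER}, which finds,
in any coloring of a large complete $k$-uniform hypergraph ($k$-graph), a large clique
colored according to one of a few patterns. At one extreme the clique is monochromatic. At
the other it is \emph{rainbow}, meaning that no color is repeated. If we look for sparser
subgraphs than cliques, these two outcomes may already suffice. Accordingly, the
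\emph{constrained Ramsey number} $f(S,T)$ of two $k$-graphs is the least $n$ for which every
edge coloring of the complete $k$-graph on $n$ vertices contains a monochromatic copy of $S$
or a rainbow copy of $T$.

The central case is that of two trees, with $s$ and $t$ edges. For graphs, Jamison, Jiang,
and Ling \cite{JJL} proved that $f(S,T)=O(std)$, where $d$ is the diameter of $T$, and they
conjectured that $f(S,T)=O(st)$. In other words, forbidding a rainbow $T$ should have the
same effect, up to a constant factor, as allowing only $t-1$ colors. When $T$ is a path,
Wagner \cite{W} obtained the bound $O(s^2t)$, and Loh and Sudakov \cite{LS} obtained
$O(st\log t)$. Gishboliner, Milojevi\'c, Sudakov, and Wigderson \cite{GMSW} then replaced the
logarithm by a function of inverse Ackermann type. Much less is known for hypergraphs. The
closest work that we know of is by Li and Wang \cite{LW}, who treated the case in which $T$
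is a $3$-uniform path with three edges.

There are two standard kinds of $k$-uniform trees. A \emph{linear tree} is built from one
edge by adding edges one at a time, each sharing exactly one vertex with the union of the
earlier ones. For the other kind, call any set of $k-1$ vertices a \emph{face}. A \emph{tight
tree} is built from one face, the \emph{root}, by repeatedly adding an edge $B\cup\{v\}$,
where $v$ is a new vertex and $B$ is the root or a face of an earlier edge. We call $B$ the
\emph{base} of this edge and $v$ its \emph{tip}. The root has depth $0$, the faces of
$B\cup\{v\}$ that contain $v$ have depth one more than $B$, and the \emph{depth} of the tree
is the largest depth of a face. The basic example is the \emph{tight path} $P_t$, whose edges
are $\{u_i,\ldots,u_{i+k-1}\}$ for $1\le i\le t$ and whose root is
$\{u_1,\ldots,u_{k-1}\}$. For $k=2$ both notions give the usual trees.

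Colorings with few colors suggest the same answer in every uniformity. If $S$ is a tight tree
with $s$ edges, then every $(t-1)$-coloring on $kst$ vertices has a monochromatic $S$, by
Lemma \ref{lem:heads} below. Conversely, let $\tau(S)$ be the least number of vertices meeting
all edges of $S$. Take $t-1$ blocks of $\tau(S)-1$ vertices, and color each edge by the first
block that it meets. This shows that $f(S,T)>(\tau(S)-1)(t-1)$, which has order $st$ for large
$S$ of bounded degree. One might therefore expect $f(S,T)$ to be $O(st)$, or at least
polynomial as it is for graphs.

Our main theorem shows that this fails for every $k\ge3$, and determines the true number of
exponentials. Let $\tw_1(x)=x$ and $\tw_{i+1}(x)=2^{\tw_i(x)}$.

\begin{theorem}
  \label{thm:main}
  For every $k\ge3$ there are constants $c,C>0$ with the following properties.
  \begin{description}
  \item[(i)] If $S$ and $T$ are $k$-uniform tight trees with $s$ and $t$ edges, and $T$ has
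    depth $d$, then
    \[ f(S,T)\le st\cdot\tw_{k-1}(Cd\log 2d). \]
  \item[(ii)] For every $t\ge C$ there is a $k$-uniform tight tree $T$ with $t$ edges,
    maximum degree at most $C$, and depth at most $C\sqrt t$, such that every $k$-graph $S$
    with $\tau(S)\ge2$ satisfies
    \[ f(S,T)>(\tau(S)-1)\cdot\tw_{k-1}(c\sqrt t\,). \]
  \end{description}
\end{theorem}

Since $d\le t$ and $\tau(P_s)=\lceil s/k\rceil$, it follows that for $s>k$ and large $t$, the
maximum of $f(S,T)$ over pairs of tight trees is
\[ s\cdot\tw_{k-1}\big(t^{\Theta(1)}\big). \]
Part (i) is the hypergraph form of the diameter bound in \cite{JJL}. For graphs the conjecture
is that the diameter can be dropped. Part (ii) shows that for hypergraphs the dependence on
the depth is best possible, apart from the logarithm at the top of the tower. The lower bound
applies even when $S$ is a pair of disjoint edges. For comparison, a tower of height $k$
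suffices for the canonical Ramsey theorem for cliques \cite{Sh}, and one exponential suffices
for its version for complete $k$-partite $k$-graphs \cite{ASS}.

Our other two results show how the answer depends on the shape of $T$. For linear trees, the
bound conjectured for graphs is true in all higher uniformities.

\begin{theorem}
  \label{thm:linear}
  For every $k\ge3$ there is a constant $C$ such that $f(S,T)\le Cst$ whenever $S$ is a
  $k$-uniform tight tree with $s$ edges and $T$ is a $k$-uniform linear tree with $t$ edges.
\end{theorem}

A linear tree with $s$ edges lies in a tight tree with at most $(k-1)s$ edges, so $S$ may also
be linear. The block coloring above shows that the order $st$ cannot be improved. The proof
uses $k\ge3$ in an essential way, and we claim nothing new about graphs.

The last result concerns rainbow paths, the case studied in \cite{GMSW,LS,W}. We have not
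tried to optimize the exponent.

\begin{theorem}
  \label{thm:path}
  If $k=3$ and $S$ is a tight tree with $s$ edges, then $f(S,P_t)\le s(2t)^{1200}$.
\end{theorem}

Let us now explain where the approach used for graphs breaks down. Wagner, and Loh and
Sudakov, orient edges so that directed paths are rainbow. The latter authors find such paths
with median orders, the tool by which Havet and Thomass\'e \cite{HT} proved that every
tournament on $2t$ vertices contains every $t$-edge tree directed away from its root. The
corresponding objects for hypergraphs were proposed by Gy\'arf\'as (see \cite{KS}).

\begin{definition*}
  A \textbf{$k$-tournament} is a complete $k$-graph in which one vertex of each edge is
  designated as its \textbf{head}. The other $k-1$ vertices form its \textbf{foot}. A copy of
  a tight tree is \textbf{directed} if the head of each of its edges is the tip.
\end{definition*}

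If we color every edge by its head, then rainbow trees must contain large directed parts.

\begin{observation*}
  Suppose that $k$ tight trees in a $k$-tournament have the same root and are otherwise
  disjoint, and that all of their edges have different heads. Then one of the trees is
  directed.
\end{observation*}

Indeed, the root has $k-1$ vertices, so one of the trees has no head in the root. Go through
its edges in order. The head of the current edge is neither a root vertex nor an earlier tip,
as these tips are already heads. So it is the current tip.

The lower bound thus comes from $k$-tournaments of tower size that have no directed copy of a
certain tight tree. In particular, the theorem of Havet and Thomass\'e has no polynomial
analogue for $k\ge3$. We use the function behind the stepping-up method of Erd\H{o}s and
Hajnal (see \cite{EHR}). For distinct integers $a,b\ge0$, let $\delta(a,b)$ be the highest
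position, counted from $0$, at which their binary expansions differ. Set $\delta(a,a)=0$. If
$a,b,c$ is a strictly monotone sequence, then
\begin{equation}
  \label{eq:delta}
  \delta(a,b)\ne\delta(b,c)\qquad\text{and}\qquad
  \delta(a,c)=\max\{\delta(a,b),\delta(b,c)\}.
\end{equation}
Tower-type bounds are known for multicolor Ramsey numbers of small cliques \cite{AGLM,DLR},
and our classification of faces by patterns follows the stepping-up and shift colorings used
there. Such bounds are also known for monotone tight paths \cite{FPSS,MS}. The additional
difficulty here is that the vertices of the tree may be placed in any order.

The simplest case of the construction already shows that Theorem \ref{thm:path} does not
survive a single branching.

\begin{claim*}
  Let $k=3$, and let $T$ consist of three copies of $P_{m+2}$ with a common root. Then
  $f(S,T)>(\tau(S)-1)2^m$ for every $3$-graph $S$ with $\tau(S)\ge2$.
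\end{claim*}

\noindent{\bf Proof.}\, Take $\tau(S)-1$ vertices with each of the labels
$0,\ldots,2^m-1$. Give a pair of vertices weight $0$ if its labels are equal, and weight
$\delta(a,b)+1\le m$ if its labels $a,b$ are different. By \eqref{eq:delta}, a triple whose
labels are not all equal has a unique lightest pair, which we take as its foot. Choose the
other heads arbitrarily, and color each triple by the label of its head. Each color class is
covered by $\tau(S)-1$ vertices, so there is no monochromatic $S$.

By the Observation, a rainbow $T$ would contain a directed rainbow $P_{m+2}$. Along this path,
each edge increases the weight of the current pair $u_iu_{i+1}$, unless its three labels are
equal. Such exceptional edges can occur only at the start, while the weight is $0$. They all
have the same color, so there is at most one of them. The final weight is therefore at least
$m+1$, which is impossible. \hfill$\Box$

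\section{Proof of Theorem \ref{thm:main}}

From now on $k\ge3$ is fixed, and implicit constants may depend on it. All of our upper bounds
use the absence of a monochromatic $S$ only through the following standard degeneracy
argument.

\begin{lemma}
  \label{lem:heads}
  Let $S$ be a tight tree with $s$ edges. In an edge-colored complete $k$-graph with no
  monochromatic $S$, one can choose heads so that each face is the foot of fewer than $s$
  edges of any one color. In particular, if there are $n$ vertices, then each color has fewer
  than $s\binom n{k-1}$ edges.
\end{lemma}

\noindent{\bf Proof.}\, Treat each color separately. As long as some face lies in at least one
but fewer than $s$ of the remaining edges, make it the foot of these edges and remove them.
Suppose that some edges are never removed. Then each of their faces lies in at least $s$ of
them, and we can embed $S$ greedily, because at each step at most $s-1$ vertices outside the
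current base are in use. This is a contradiction. \hfill$\Box$

\vspace{4mm}

We first prove part (i) by reducing it to an ordinary Ramsey problem in uniformity $k-1$. For
part (ii) we construct a $k$-tournament, and then a tree that has no rainbow copy in it.

\subsection{Sorting the faces into levels}

Let $R$ be the least integer such that, whenever the faces in an $R$-set are colored with $d$
colors, some $k$-set has all of its faces in one color. Erd\H{o}s and Rado \cite{ER52} proved
that $R\le\tw_{k-1}(O(d\log 2d))$. Since $k\ge3$, a bound of the same form holds for $R^k$. So
part (i) follows from the next lemma.

\begin{lemma}
  \label{lem:upper}
  Under the assumptions of Theorem \ref{thm:main}(i), we have $f(S,T)\le stR^k$.
\end{lemma}

\noindent{\bf Proof.}\, Take a coloring on $n=stR^k$ vertices with no monochromatic $S$, and
choose heads by Lemma \ref{lem:heads}. Let $\mathcal A_0$ be the set of all faces. Put a face
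in $\mathcal A_{i+1}$ if it is the foot of at least $st$ edges whose other faces all lie in
$\mathcal A_i$. By induction, $\mathcal A_0\supseteq\mathcal A_1\supseteq\cdots$.

If $\mathcal A_d$ is not empty, we build a directed rainbow $T$ edge by edge, keeping each
face of depth $i$ in $\mathcal A_{d-i}$. At each step there are at least $st$ candidates for
the new tip. At most $t-1$ of them are in use, and at most $(t-1)(s-1)$ would repeat a color.
So some candidate is available.

Otherwise, give each face a level in $\{0,\ldots,d-1\}$, namely the largest $i$ for which it
lies in $\mathcal A_i$. Consider the edges whose faces all have the same level. Every $R$-set
contains one, so there are at least $\binom nk/\binom Rk$ of them. On the other hand, a face
of level $i$ is the foot of at most $st-1$ of them, since it is not in $\mathcal A_{i+1}$.
Hence $\binom nk\le(st-1)\binom n{k-1}\binom Rk$, which gives
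\[ n\le k-1+k(st-1)\binom Rk<stR^k, \]
a contradiction. \hfill$\Box$

\subsection{Choosing the heads}
\label{sec:heads}

Fix a positive integer $m$, and let $N=\tw_{k-1}(m)$. Take $\tau(S)-1$ vertices with each of
the labels $0,\ldots,N-1$, and order the vertices so that their labels are nondecreasing. We
will choose a head for every edge, and color the edge by the label of its head. As before,
there will be no monochromatic $S$.

For a sequence $Z=(z_1,\ldots,z_r)$, write
$\Delta Z=(\delta(z_1,z_2),\ldots,\delta(z_{r-1},z_r))$. For a set $X$ of vertices, let
$\Delta^0X$ be its sequence of labels, in the order of the vertices, and let
$\Delta^{j+1}X=\Delta(\Delta^jX)$. For $j\le k-2$, the terms of $\Delta^jX$ are less than
$\tw_{k-1-j}(m)$. In particular, if $A$ is a face, then $\Delta^{k-2}A$ is a single number
\[ \phi(A)\in\{0,\ldots,m-1\}. \]

Call a face or an edge $X$ \emph{flat} if all of its labels are equal, and \emph{regular} if
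$\Delta^jX$ is strictly monotone for each $0\le j\le k-3$. The \emph{pattern} of a face $A$
records, for each $0\le j\le k-3$ and each two consecutive terms of $\Delta^jA$, which of the
relations $<$, $=$, $>$ holds between them. Let $p$ be the number of possible patterns that
are not regular; it depends only on $k$. Number these patterns $1,\ldots,p$ arbitrarily, and
let the \emph{rank} of a face that is not regular be the number of its pattern. A regular face
$A$ gets rank $p+1$ if the two-term sequence $\Delta^{k-3}A$ is increasing, and rank $p+2$ if
it is decreasing.

\begin{lemma}
  \label{lem:same-rank}
  An edge whose faces all have the same rank is flat or regular.
\end{lemma}

\noindent{\bf Proof.}\, Let the edge be $X=\{x_1<\cdots<x_k\}$, and put
$A=X\setminus\{x_k\}$ and $A'=X\setminus\{x_1\}$. The sequences $\Delta^jA$ and $\Delta^jA'$
are obtained from $\Delta^jX$ by dropping its last and its first term, respectively.

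The faces $A$ and $A'$ have the same pattern. This is immediate if they are not regular. If
they are regular, then $\Delta^jA$ and $\Delta^jA'$ run in the same direction: for $j<k-3$
because they overlap in at least two terms, and for $j=k-3$ because the ranks agree.

It follows that for each $j\le k-3$, the same relation holds between every two consecutive
terms of $\Delta^jX$. So this sequence is constant or strictly monotone. If $X$ is not flat,
then $\Delta^0X$ is strictly increasing. Moreover, if $j<k-3$ and $\Delta^jX$ is strictly
monotone, then \eqref{eq:delta} shows that $\Delta^{j+1}X$ is not constant. Hence $X$ is
regular. \hfill$\Box$

\vspace{4mm}

We now choose the head of each edge $X=\{x_1<\cdots<x_k\}$.
\begin{itemize}
\item If $X$ is regular, write $\Delta^{k-3}X=(y_1,y_2,y_3)$. The head is $x_k$ if
  $\delta(y_1,y_2)<\delta(y_2,y_3)$, and $x_1$ if $\delta(y_1,y_2)>\delta(y_2,y_3)$. By
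  \eqref{eq:delta}, one of these two cases holds.
\item If $X$ is not regular, take a face of $X$ of largest rank as its foot.
\end{itemize}

Unlike the weight in the Claim, $\phi$ need not increase when we pass from the foot of a
regular edge to another of its faces. What saves the argument is that whenever $\phi$ fails to
increase, one particular vertex is kept. For a regular face $A$, let
\[ a(A)=1+\big|\{1\le j\le k-3:\ \Delta^jA\text{ is increasing}\}\big|, \]
and call the $a(A)$-th smallest vertex of $A$ its \emph{anchor}.

\begin{lemma}
  \label{lem:anchor}
  Let $X$ be a regular edge with foot $A$. Then all faces of $X$ are regular and have the same
  pattern. Each face $B$ of $X$ satisfies $\phi(B)\ge\phi(A)$, and if equality holds, then $B$
  and $A$ have the same anchor.
\end{lemma}

\noindent{\bf Proof.}\, Let $Z$ be a sequence of length $r$ such that both $Z$ and $\Delta Z$
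are strictly monotone. By \eqref{eq:delta}, deleting an inner term of $Z$ replaces two
consecutive terms of $\Delta Z$ by the larger of them. Therefore, deleting the $i$-th term of
$Z$ deletes one term of $\Delta Z$. This is the term with index $\max\{i-1,1\}$ if $\Delta Z$
is increasing, and the term with index $\min\{i,r-1\}$ if it is decreasing. This map on indices
is order-preserving. It merges the first two indices in the former case and the last two in
the latter, and it merges nothing else.

Write $X=\{x_1<\cdots<x_k\}$ and $B_i=X\setminus\{x_i\}$. Applying the above repeatedly, we
see that $\Delta^jB_i$ is obtained from $\Delta^jX$ by deleting one term, for each $j\le k-3$.
So all the $B_i$ are regular with the same pattern, and they have a common value
$a=a(B_i)\le k-2$. Of the $k-3$ merges of indices, exactly $a-1$ take place at the front and
the rest at the back. Thus
\[
  \Delta^{k-3}B_i=
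  \begin{cases}
    (y_2,y_3) & \text{if } i\le a,\\
    (y_1,y_3) & \text{if } i=a+1,\\
    (y_1,y_2) & \text{if } i\ge a+2.
  \end{cases}
\]
Recall that $\delta(y_1,y_3)$ is the larger of $\delta(y_1,y_2)$ and $\delta(y_2,y_3)$.

If the head is $x_k$, then $A=B_k$. In this case $\phi(B_i)$ takes its least value exactly
when $i\ge a+2$, and each of these faces has anchor $x_a$. If the head is $x_1$, then $A=B_1$.
Now $\phi(B_i)$ takes its least value exactly when $i\le a$, and each of these faces has
anchor $x_{a+1}$. \hfill$\Box$

\vspace{4mm}

In particular, the foot of every edge, regular or not, has the largest rank among its faces.

\subsection{Building the tree}
\label{sec:tree}

We define tight trees $T_0,\ldots,T_{p+2}$ recursively. The tree $T_0$ is just a root, with no
edges. For $i\ge1$, put $L_i=2$ if $i\le p$, and $L_i=(k-1)m$ if $i>p$. To form $T_i$, start
with a tight path with $L_i$ edges, called the \emph{spine}, whose root will be the root of
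$T_i$. For every edge of the spine, and each of its $k-1$ faces other than its base, attach a
new copy of $T_{i-1}$ rooted at that face. The attached trees keep the ranks along the spine
from dropping, and the spine is too long to stay within one rank.

\begin{lemma}
  \label{lem:rank}
  In the $k$-tournament of Section \ref{sec:heads}, the root of any directed rainbow copy of
  $T_i$ has rank greater than $i$.
\end{lemma}

\noindent{\bf Proof.}\, We use induction on $i$, the case $i=0$ being trivial. Suppose that a
directed rainbow copy of $T_i$ has a root of rank at most $i$. Every face of a spine edge
other than its base is the root of a directed rainbow $T_{i-1}$, and so has rank at least $i$.
The base of a spine edge is its foot, which has the largest rank among its faces. Hence all
faces of the first spine edge have rank exactly $i$. One of them is the base of the next spine
edge, and by repeating the argument we find that all faces of all spine edges have rank $i$.
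By Lemma \ref{lem:same-rank}, each spine edge is flat or regular.

If $i\le p$, then the faces are not regular, so by Lemma \ref{lem:anchor} both spine edges are
flat. Since they intersect, they have the same color, which is a contradiction.

If $i>p$, then the faces are regular, so no spine edge is flat and all of them are regular.
Let $u_1,u_2,\ldots$ be the vertices of the spine, and let
$A_j=\{u_{j+1},\ldots,u_{j+k-1}\}$ for $0\le j\le L_i$. Then $A_j$ is the foot of a regular
edge containing $A_{j+1}$. By Lemma \ref{lem:anchor}, the sequence $\phi(A_j)$ is
nondecreasing, and the anchor does not change while $\phi$ is constant. But $A_j$ and
$A_{j+k-1}$ are disjoint, so their anchors differ. Therefore
$\phi(A_{j+k-1})\ge\phi(A_j)+1$, and $\phi(A_{(k-1)m})\ge m$. This is again a contradiction.
\hfill$\Box$

\vspace{4mm}

To finish the proof of part (ii), let $T(m)$ consist of $k$ copies of $T_{p+2}$ with a common
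root. The edges of a rainbow copy of $T(m)$ would have different heads, so by the Observation
it would contain a directed rainbow $T_{p+2}$. No face has rank greater than $p+2$, so Lemma
\ref{lem:rank} rules this out. Hence
\[ f(S,T(m))>(\tau(S)-1)\cdot\tw_{k-1}(m). \]

It remains to check the parameters. We have $e(T_i)=L_i\big(1+(k-1)e(T_{i-1})\big)$, and only
two of the $L_i$ depend on $m$. So $e(T(m))$ is a quadratic polynomial in $m$. The depth of
$T(m)$ is at most $\sum_iL_i=O(m)$. A vertex lies in at most $k$ edges of a tight path, so the
maximum degrees $D_i$ of the trees $T_i$ satisfy $D_i\le k+k(k-1)D_{i-1}$. They are therefore
bounded in terms of $k$.

Given a large $t$, take the largest $m$ with $e(T(m))\le t$. Then $m=\Theta(\sqrt t\,)$ and
$t-e(T(m))=O(m)$. Attaching a tight path with $t-e(T(m))$ edges at the root gives the required
tree $T$. \hfill$\Box$

\section{Proof of Theorem \ref{thm:linear}}

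We prove the theorem for \emph{linear forests} $T$, that is, for disjoint unions of linear
trees, by induction on the number $t$ of edges. There is nothing to prove when $t=0$. Let
$C_1=10k^2$ and $C=1200C_1$. Fix a coloring on $n\ge Cst$ vertices with no monochromatic $S$,
and choose heads by Lemma \ref{lem:heads}. We first find two large sets of vertices: one at
which leaves can always be added, and one in which any two vertices can always be joined. We
then apply induction inside one of them.

\subsection{Rich vertices and pairs}

Call a set $X$ of one or two vertices \emph{rich} if, for every set $F$ of at most $t$ colors
and every set $Y$ of at most $kt$ vertices, some edge contains $X$, avoids $Y\setminus X$, and
has its color outside $F$. Let $G$ be the graph of rich pairs.

\begin{lemma}
  \label{lem:rich}
  Fewer than $C_1st$ vertices fail to be rich, and $G$ has at least $\frac15\binom n2$ edges.
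\end{lemma}

\noindent{\bf Proof.}\, Let $W\supseteq X$ be a set of $w\ge C_1st$ vertices. Suppose that at
least a sixth of the edges inside $W$ that contain $X$ have their head outside $X$. We show
that $X$ is then rich. Let $\Phi$ be the number of faces inside $W$ that contain $X$. There
are $\Phi(w-k+1)/(k-|X|)$ edges inside $W$ that contain $X$. At most $st\Phi$ of them have
their head outside $X$ and their color in $F$, because the foot of such an edge contains $X$.
At most $kt\Phi$ of them meet $Y\setminus X$. Since $(s+k)t<(w-k)/(6k)$, a suitable edge
remains.

In any set $W$ of at least $k$ vertices, some vertex is the head of at most a $1/k$ fraction
of the edges inside $W$ that contain it. So every set of $C_1st$ vertices contains a rich
vertex, which is the first assertion.

For the second, let $W$ be the whole vertex set. Averaged over all pairs $X$, the fraction of
edges containing $X$ whose head lies outside $X$ is $(k-2)/k\ge1/3$. If $\rho$ is the density
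of $G$, it follows that $\rho+(1-\rho)/6\ge1/3$, and so $\rho\ge1/5$. \hfill$\Box$

\vspace{4mm}

The next step is a standard application of dependent random choice (see \cite{FS}).

\begin{lemma}
  \label{lem:linked}
  There is a set $Z$ of at least $n/12$ vertices such that, for all distinct $z,z'\in Z$ and
  every set $Y$ of at most $kt$ vertices, $G$ contains a path $zxwx'z'$ with
  $x,w,x'\notin Y$.
\end{lemma}

\noindent{\bf Proof.}\, Call an ordered pair of vertices \emph{weak} if it has fewer than
$n/1200$ common neighbors in $G$. Let $U$ be the neighborhood of a uniformly random vertex,
and let $b$ be the number of weak pairs in $U\times U$. The average degree of $G$ is at least
$n/6$, so
\[ \mathbb E\big[\,|U|^2-16b\,\big]\ge\frac{n^2}{36}-\frac{16n^2}{1200}\ge\frac{n^2}{81}. \]
We can therefore fix $U$ with $|U|\ge n/9$ and $b\le|U|^2/16$. Let $Z$ consist of those
$z\in U$ that form a weak pair with at most $|U|/4$ vertices of $U$. Then
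$|Z|\ge3|U|/4\ge n/12$. For $z,z'\in Z$, at least $n/18$ vertices $w$ form a weak pair with
neither of them. Each such $w$ leaves at least $n/1200>kt+5$ choices for each of $x$ and $x'$.
So the five vertices can be chosen distinct, with $x,w,x'\notin Y$. \hfill$\Box$

\subsection{Embedding the forest}

Call an edge of $T$ a \emph{leaf} if at most one of its vertices has degree greater than one.
Let $\ell$ be the number of leaves. Note that $T$ has at most $kt$ vertices.

Suppose first that $\ell>t/100$. In each leaf mark one vertex, choosing the vertex of degree
greater than one if there is one. Deleting the leaves gives a linear forest with at most
$0.99t$ edges. By Lemma \ref{lem:rich} there are at least $0.99Cst$ rich vertices, so by
induction they span a rainbow copy of this forest. Place the marked vertices that have not yet
been embedded at distinct unused rich vertices. By the definition of richness, we can now add
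the leaves one at a time, each with a new color and with $k-1$ new vertices.

Now suppose that $\ell\le t/100$. Form the bipartite incidence graph between the edges of $T$
and the vertices of $T$ of degree at least two. It is a forest, and its nodes of degree at
most one are the leaves of $T$. It therefore has fewer than $2\ell$ nodes whose degree is not
two, and its other nodes are the inner nodes of fewer than $2\ell$ paths joining these. Along
each such path, split the inner nodes that are edges of $T$ into consecutive groups of four,
with at most three left over. The four edges in a group contain pairs $zx$, $xw$, $wx'$,
$x'z'$, respectively, and they meet the rest of $T$ only in the two \emph{ends} $z$ and $z'$.

At most $8\ell\le t/12$ edges lie in no group. Since $|Z|\ge Cst/12$, induction gives a
rainbow copy of the forest formed by these edges inside $Z$. Place the ends that have not yet
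been embedded at distinct unused vertices of $Z$. Then treat the groups one at a time. Lemma
\ref{lem:linked} supplies unused vertices for $x,w,x'$ such that all four pairs are rich, and
we extend each pair to an edge with a new color and $k-2$ new vertices. This gives a rainbow
copy of $T$. \hfill$\Box$

\section{Proof of Theorem \ref{thm:path}}

The coloring in the Claim has no long directed path, so the rainbow path cannot simply be a
directed one. We will look simultaneously for a second kind of path, in which the head of each
edge is its middle vertex. For arbitrary colorings, with the heads of Lemma \ref{lem:heads},
such a path need not be rainbow. We therefore begin by passing to a subset on which better
heads can be chosen.

\subsection{Passing to a $k$-tournament}

This step works in every uniformity. We use the following case of Finner's inequality
\cite{Fi}. Suppose that each of the events $E_1,\ldots,E_r$ is determined by a subset of a
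family of independent random variables, and that each variable belongs to at most $k$ of these
subsets. Then $\mathbb P\big[\bigcap_iE_i\big]\le\prod_i\mathbb P[E_i]^{1/k}$.

\begin{lemma}
  \label{lem:stars}
  Let $S$ be a $k$-uniform tight tree with $s$ edges, and let
  $n\ge2^{k+1}ks\,m^{k^2(k+1)}$. Every coloring on $n$ vertices with no monochromatic $S$ has
  a set of $m$ vertices on which heads can be chosen so that edges of the same color have the
  same head.
\end{lemma}

\noindent{\bf Proof.}\, Choose $v_1,\ldots,v_m$ independently and uniformly at random. Let
$p_\gamma$ be the probability that $k$ of these vertices, with prescribed indices, form an
edge of color $\gamma$. Then $\sum_\gamma p_\gamma\le1$, and $p_\gamma\le ks/n$ by Lemma
\ref{lem:heads}.

Fix $k+1$ sets of $k$ indices, not necessarily different, with no index common to all of them.
By Finner's inequality, the probability that they all give edges of one color is at most
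\[ \sum_\gamma p_\gamma^{(k+1)/k}\le(ks/n)^{1/k}<\tfrac12m^{-k(k+1)}. \]
There are at most $m^{k(k+1)}$ choices for the sets, and the probability that two of the $v_i$
coincide is at most $m^2/n<1/2$. So we can choose $m$ distinct vertices among which any $k+1$
edges of one color have a common vertex.

Then all edges of that color on these vertices have a common vertex. Otherwise, we could take
one such edge and, for each of its $k$ vertices, an edge of the same color that misses it. For
each color, fix a common vertex and make it the head of all edges of that color.
\hfill$\Box$

\subsection{Finding a path with distinct heads}

Apply Lemma \ref{lem:stars} with $k=3$ and $m=2^{19}t^{31}$, for which
$48m^{36}\le(2t)^{1200}$. In the resulting $3$-tournament, edges with different heads have
different colors. So the following lemma completes the proof of Theorem \ref{thm:path}.

\begin{lemma}
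  \label{lem:path}
  Every $3$-tournament on $m=2^{19}t^{31}$ vertices contains a copy of $P_t$ whose edges have
  different heads.
\end{lemma}

\noindent{\bf Proof.}\, Suppose not, and write $h(uvw)$ for the head of a triple. Let
$\mathcal D_0=\mathcal E_0$ be the set of all ordered pairs of distinct vertices. Put $(u,v)$
in $\mathcal D_{i+1}$ if at least $t$ vertices $w$ satisfy $h(uvw)=w$ and
$(v,w)\in\mathcal D_i$. Put $(u,v)$ in $\mathcal E_{i+1}$ if at least $t$ vertices $w$ satisfy
$h(uvw)=v$ and $(v,w)\in\mathcal E_i$. Both sequences of sets are decreasing.

Starting from a pair in $\mathcal D_t$, we could greedily build a $P_t$ in which the head of
each edge is its last vertex. From a pair in $\mathcal E_t$ we could do the same with middle
vertices. So both of these sets are empty. Let $d(u,v)$ and $e(u,v)$ be the largest $i$ for
which $(u,v)$ lies in $\mathcal D_i$ and in $\mathcal E_i$, respectively. Both numbers lie in
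$\{0,\ldots,t-1\}$. For each $(u,v)$, each of the implications
\begin{align}
  h(uvw)=w\ &\Longrightarrow\ d(u,v)>d(v,w), \label{eq:d}\\
  h(uvw)=v\ &\Longrightarrow\ e(u,v)>e(v,w) \label{eq:e}
\end{align}
fails for fewer than $t$ vertices $w$. Set $K=t^4$, $q=8tK$, and $M=q^2$, so that $m=2tM^3$. A
random set of $M$ vertices contains on average fewer than $2tm^2(M/m)^3=1$ triples $(u,v,w)$
for which \eqref{eq:d} or \eqref{eq:e} fails. From now on we work in a set $U$ of $M$ vertices
in which both always hold.

Give each pair the weight $\psi(uv)=\min\{d(u,v),d(v,u)\}$. Orient it as $u\to v$ in such a
way that $\psi(uv)=d(u,v)$, breaking ties arbitrarily. Call an arc $u\to v$ \emph{good} if
$e(u,v)>e(v,u)$. Call two distinct vertices $u,w\ne v$ \emph{twins over $v$} if the vector
$(d(x,v),d(v,x),e(x,v),e(v,x))$ is the same for $x=u$ and $x=w$. For each $v$, the other
vertices fall into at most $K$ classes of twins. Twins $u,w$ over $v$ have the following two
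properties.
\begin{description}
\item[(a)] If $u\to v$ and $w\to v$, then both arcs are good and $\psi(uw)>\psi(uv)$.
\item[(b)] If $v\to u$ and $v\to w$ are good arcs, then $\psi(uw)<\psi(uv)$.
\end{description}

To prove (a), note that $h(uvw)=w$ would give $d(u,v)>d(v,w)=d(v,u)$, contrary to $u\to v$.
Likewise the head is not $u$, so it is $v$. Now \eqref{eq:e} gives $e(u,v)>e(v,w)=e(v,u)$, so
both arcs are good. Also, \eqref{eq:d}, applied to $(w,u,v)$ and to $(u,w,v)$, shows that
$d(w,u)$ and $d(u,w)$ both exceed $d(u,v)=\psi(uv)$.

To prove (b), note that $h(uvw)=v$ would give $e(u,v)>e(v,w)=e(v,u)$, although $v\to u$ is
good. By symmetry we may assume that the head is $w$. Then \eqref{eq:d}, applied to $(v,u,w)$,
gives $\psi(uw)\le d(u,w)<d(v,u)=\psi(uv)$.

For each $\theta\in\{-1,0,\ldots,t-1\}$, choose a maximal family $\mathcal H_\theta$ of
disjoint $q$-subsets of $U$ inside each of which all pairs have weight greater than $\theta$.
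Let $H_\theta$ be its union. Since $H_{-1}=U$ and $H_{t-1}=\emptyset$, there is a $\theta\ge0$
for which $W=H_{\theta-1}\setminus H_\theta$ has size at least $M/t=8Kq$. We count the arcs
inside $W$. Fix $v\in W$ and a class of twins over $v$.
\begin{itemize}
\item By (a), at most one vertex of the class sends to $v$ an arc that is not good.
\item At most $q-1$ vertices of the class lie in $W$ and send to $v$ an arc of weight at least
  $\theta$. Indeed, by (a), any $q$ such vertices could be added to $\mathcal H_\theta$ as a
  new member.
\item At most $M/q=q$ vertices of the class lie in $W$ and receive from $v$ a good arc of
  weight less than $\theta$. Indeed, by (b), no two such vertices lie in the same member of
  $\mathcal H_{\theta-1}$.
\end{itemize}
Every arc inside $W$ is of one of these three kinds. Hence $\binom{|W|}2\le2Kq|W|$, so
$|W|\le4Kq+1$. This contradicts $|W|\ge8Kq$. \hfill$\Box$

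\section{Concluding remarks}

Theorem \ref{thm:main} determines the height of the tower but not its top. For $k=3$ the top
lies between $\Omega(t)$ and $O(t\log t)$, by the Claim. For $k\ge4$ we only place it between
$\Omega(\sqrt t\,)$ and $O(t\log t)$. The square root arises in Section \ref{sec:tree} because
each of the two regular ranks needs its own long spine. We do not know whether this loss is
necessary.

Pikhurko and Sudakov, in the appendix to \cite{LS}, considered the variant in which $T$ need
only be properly colored, and proved a quadratic bound for graphs. This relaxation does not
lower the tower height for hypergraphs. If we take one vertex with each label in Section
\ref{sec:heads}, then any two edges of the same color intersect. So a copy of $T$ in which
intersecting edges have different colors is already rainbow.

The most attractive remaining question is whether $f(S,P_t)$ is polynomial for $k\ge4$. By
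Lemma \ref{lem:stars} in one direction, and by coloring edges with their heads in the other,
this is equivalent to the following statement, which for $k=2$ follows from the existence of
directed Hamiltonian paths in tournaments. For every $k$ there is a $c>0$ such that every
large $k$-tournament on $n$ vertices contains a tight path with at least $n^c$ edges, all with
different heads.

\begin{thebibliography}{99}

\bibitem{AGLM} M.~Axenovich, A.~Gy\'arf\'as, H.~Liu, and D.~Mubayi, Multicolor Ramsey numbers
  for triple systems, \emph{Discrete Math.} 322 (2014), 69--77.

\bibitem{ASS} M.~Az\'ocar Carvajal, G.~Santos, and M.~Schacht, Canonical Ramsey numbers for
  partite hypergraphs, arXiv:2411.16218.

\bibitem{DLR} D.~Duffus, H.~Lefmann, and V.~R\"odl, Shift graphs and lower bounds on Ramsey
  numbers $r_k(l;r)$, \emph{Discrete Math.} 137 (1995), 177--187.

\bibitem{EHR} P.~Erd\H{o}s, A.~Hajnal, and R.~Rado, Partition relations for cardinal numbers,
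  \emph{Acta Math. Acad. Sci. Hungar.} 16 (1965), 93--196.

\bibitem{ER} P.~Erd\H{o}s and R.~Rado, A combinatorial theorem, \emph{J. London Math. Soc.} 25
  (1950), 249--255.

\bibitem{ER52} P.~Erd\H{o}s and R.~Rado, Combinatorial theorems on classifications of subsets
  of a given set, \emph{Proc. London Math. Soc.} (3) 2 (1952), 417--439.

\bibitem{Fi} H.~Finner, A generalization of H\"older's inequality and some probability
  inequalities, \emph{Ann. Probab.} 20 (1992), 1893--1901.

\bibitem{FPSS} J.~Fox, J.~Pach, B.~Sudakov, and A.~Suk, Erd\H{o}s--Szekeres-type theorems for
  monotone paths and convex bodies, \emph{Proc. London Math. Soc.} 105 (2012), 953--982.

\bibitem{FS} J.~Fox and B.~Sudakov, Dependent random choice, \emph{Random Structures
  Algorithms} 38 (2011), 68--99.

\bibitem{GMSW} L.~Gishboliner, A.~Milojevi\'c, B.~Sudakov, and Y.~Wigderson, Canonical Ramsey
  numbers of sparse graphs, arXiv:2410.08644.

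\bibitem{HT} F.~Havet and S.~Thomass\'e, Median orders of tournaments: a tool for the second
  neighborhood problem and Sumner's conjecture, \emph{J. Graph Theory} 35 (2000), 244--256.

\bibitem{JJL} R.~Jamison, T.~Jiang, and A.~Ling, Constrained Ramsey numbers of graphs,
  \emph{J. Graph Theory} 42 (2003), 1--16.

\bibitem{KS} D.~Kor\'andi and B.~Sudakov, Domination in 3-tournaments, arXiv:1602.01697.

\bibitem{LW} X.~Li and R.~Wang, Edge-colored 3-uniform hypergraphs without rainbow paths of
  length 3 and applications to Ramsey theory, arXiv:2510.18246.

\bibitem{LS} P.-S.~Loh and B.~Sudakov, Constrained Ramsey numbers, \emph{Combin. Probab.
  Comput.} 18 (2009), 247--258.

\bibitem{MS} G.~Moshkovitz and A.~Shapira, Ramsey theory, integer partitions and a new proof
  of the Erd\H{o}s--Szekeres theorem, \emph{Adv. Math.} 262 (2014), 1107--1129.

\bibitem{Sh} S.~Shelah, Finite canonization, \emph{Comment. Math. Univ. Carolin.} 37 (1996),
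  445--456.

\bibitem{W} P.~Wagner, An upper bound for constrained Ramsey numbers, \emph{Combin. Probab.
  Comput.} 15 (2006), 619--626.

\end{thebibliography}

\end{document}
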